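\documentclass[reqno,12pt]{amsart}

\usepackage{bbm}

\numberwithin{equation}{section}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\tI}{\widetilde{\I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\tW}{\widetilde{\W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Generators of parafermion vertex operator algebras]
{A short proof of the generation theorem for parafermion vertex operator
algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Dong, Lam, Wang and Yamada that the
universal and the simple parafermion vertex operator algebras of type
$A_1^{(1)}$ and level $k$ are generated by two vectors of weight $2$ and $3$.
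It rests on one explicit recursion. Their description of the maximal ideal
is recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of vertex operator algebras, the coset construction \cite{GKO}
amounts to taking the commutant of a subalgebra \cite[Section 5]{FZ}. A basic
example is the commutant of the Heisenberg algebra in an affine vertex
operator algebra of type $A_1^{(1)}$ and integral level $k \ge 2$. For the
Weyl module $V(k,0)$ this commutant is denoted by $N_0$, and for the simple
quotient $L(k,0)$ it is denoted by $K_0$. The latter is the vertex operator
algebra underlying the parafermion theories of \cite{ZF} (see \cite{DL}).

The algebra $N_0$ contains a $W$-algebra $W(2,3,4,5)$ \cite{BEHHH, DLY}. Dong,
Lam, Wang and Yamada \cite{DLWY} proved that the two are equal, by showing
that the Virasoro vector $\omega$ and a primary vector $W^3$ of weight $3$
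already generate $N_0$. They also found a generator of the maximal ideal of
$N_0$. The $C_2$-cofiniteness and the rationality of $K_0$ were established
later \cite{ALY1, ALY2}.

The work in \cite{DLWY} is done in the kernel $V(k,0)(0)$ of $h(0)$, where
$\{h,e,f\}$ is the usual basis of $sl_2$, and it consists of two inductions.
The first produces all the vectors $f(-m)e(-n)\1$ from $h(-1)\1$ and
$w = f(-2)e(-1)\1$. The second passes from these to longer monomials. The
second induction can be replaced by weak associativity, as in the proof of
\cite[Theorem 2.1]{JW}. The first is the heart of the theorem. It is quoted
from \cite{DLWY} in the extensions to all simple Lie algebras \cite{DW}, to
$osp(1|2n)$ \cite{JW} and to all nonzero levels \cite[Section 3.1]{AW}. An
approach through invariant theory gives the theorem for generic $k$
\cite[Theorem 8.1]{Lin}.

In this paper the first induction is reduced to a single closed identity,
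the recursion \eqref{eq:recursion} for the vectors $x_n = e(-n)f(-1)\1$. The
identity is verified in a few lines from the affine commutation relations. It
starts at $x_0 = h(-1)\1$, which is one of the generators, so there are no
low weight cases to check, and no two-parameter family of vectors has to be
carried along. We owe to \cite{DLWY} the passage through $V(k,0)(0)$ and the
idea of raising the weight by the operator $w_1$ and by translation, and we
follow \cite{JW} in the use of associativity. Our contribution is the choice
of vectors on which these operators close up, together with the resulting
formula. No result of \cite{DLWY} or of its sequels is assumed. The generation
theorem is derived from the Jacobi identity and the
Poincar\'e--Birkhoff--Witt theorem.

Section \ref{Sect:V0} contains the recursion and the generators of
$V(k,0)(0)$. The main theorem, on the generators of $N_0$, is deduced in
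Section \ref{Sect:N0}. In Section \ref{Sect:K0} we treat $K_0$ and the maximal
ideal of $N_0$, so that all four theorems of \cite{DLWY} are covered.

\section{The vertex operator algebra $V(k,0)(0)$}\label{Sect:V0}

Our notation is that of \cite{DLY, DLWY}. We have $[h,e] = 2e$, $[h,f] = -2f$
and $[e,f] = h$, and the invariant form on $sl_2$ is normalized by
$\la e,f \ra = 1$ and $\la h,h \ra = 2$. Fix an integer $k \ge 2$ and let
$V = V(k,0)$ be the universal affine vertex operator algebra of level $k$
\cite{FZ}, \cite[Section 6.2]{LL}. Thus $a(n)\1 = 0$ for $n \ge 0$ and
\begin{equation}\label{eq:affine}
[a(m), b(n)] = [a,b](m+n) + mk \la a,b \ra \delta_{m+n,0}
\end{equation}
for $a,b \in sl_2$. We write $Y(u,z) = \sum_{n \in \Z} u_n z^{-n-1}$ and call
the operators $u_n$ the modes of $u$. An element $a \in sl_2$ is identified
with $a(-1)\1$, so that $a_n = a(n)$. A subalgebra is a subspace which
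contains $\1$ and is closed under all products $u_nv$. Every subalgebra is
stable under the translation operator $D \colon u \mapsto u_{-2}\1$, which
satisfies $D\1 = 0$ and $[D, a(n)] = -na(n-1)$.

In terms of modes, the Jacobi identity reads
\begin{equation}\label{eq:Jacobi}
\sum_{j \ge 0} \binom{l}{j} (u_{r+j}v)_{l+n-j}
= \sum_{j \ge 0} (-1)^j \binom{r}{j}
\big( u_{l+r-j}v_{n+j} - (-1)^r v_{r+n-j}u_{l+j} \big)
\end{equation}
for $l,n,r \in \Z$. It has the well-known consequence
\cite[Proposition 4.5.7]{LL} that
\begin{equation}\label{eq:assoc}
u_m v_n y \in \spn \{ (u_i v)_j y \,|\, i,j \in \Z \}
\qquad (u,v,y \in V,\ m,n \in \Z).
\end{equation}
To see this, apply \eqref{eq:Jacobi} to $y$ with $r = m-l$ and with $l$ so
large that $u_{l+j}y = 0$ for $j \ge 0$. The right hand side is $u_mv_ny$ plus
a combination of the vectors $u_{m-j}v_{n+j}y$ with $j \ge 1$. Since
$v_ny = 0$ for large $n$, descending induction on $n$ gives \eqref{eq:assoc}.

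The operator $h(0)$ is a semisimple derivation of all the products $u_nv$.
Let $V(\lambda) = V(k,0)(\lambda)$ be its eigenspace with eigenvalue
$\lambda$. Then $V(0)$ is a subalgebra. A Poincar\'e--Birkhoff--Witt basis of
$V$ remains a basis when the factors of each monomial are reordered, and a
monomial lies in $V(0)$ exactly when $e$ and $f$ occur in it equally often.
Hence $V(0)$ is spanned by the vectors
\begin{equation}\label{eq:span}
h(-i_1) \cdots h(-i_p)\, e(-m_1)f(-n_1) \cdots e(-m_q)f(-n_q)\1 .
\end{equation}

\begin{thm}\label{thm:V0}
The vectors $h$ and $w = f(-2)e(-1)\1$ generate $V(0)$.
\end{thm}

\begin{proof}
Put $x_n = e(-n)f$ for $n \in \Z$. We claim that for $n \ge 0$,
\begin{equation}\label{eq:recursion}
\begin{split}
(n+2)(nk+n+1)\,x_{n+1}
&= (kD - w_1)x_n - kh(-n-2)\1\\
&\quad + \sum_{j=1}^{n} j\,h(j-n-1)x_j .
\end{split}
\end{equation}

The claim implies the theorem. Indeed, let $U \subset V(0)$ be the subalgebra
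generated by $h$ and $w$. It contains $x_n$ for $n \le 0$, since these vectors
are $h$, $k\1$ and $0$. By \eqref{eq:recursion} it contains every $x_n$. Then
$e(m)f(n)U \subset U$ for all $m,n$ by \eqref{eq:assoc}, so $U$ contains the
vectors \eqref{eq:span}.

To prove the claim, apply to $x_n$ the operator
\begin{equation}\label{eq:w1}
-w_1 = \sum_{j \ge 1} j\,e(-j)f(j-1) - \sum_{j \ge 1} j\,f(-j-1)e(j),
\end{equation}
whose expansion is the case $(l,r,n) = (0,-2,1)$ of \eqref{eq:Jacobi}. In the
first sum $f(j-1)$ kills $f$, so that
$f(j-1)x_n = \big( nk\delta_{j,n+1} - h(j-n-1) \big) f$ and
\begin{equation*}
e(-j)f(j-1)x_n =
\begin{cases}
2x_{n+1} - h(j-n-1)x_j & \text{if } 1 \le j \le n,\\
(nk+2)x_{n+1} & \text{if } j = n+1,\\
0 & \text{if } j > n+1.
\end{cases}
\end{equation*}
In the second sum $e(j)x_n = e(-n)e(j)f = k\delta_{j,1}e(-n)\1$. Since
$Dx_n = nx_{n+1} + e(-n)f(-2)\1$, the one surviving term is
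\begin{equation*}
kf(-2)e(-n)\1 = k\big( Dx_n - nx_{n+1} - h(-n-2)\1 \big).
\end{equation*}
Collecting the terms gives \eqref{eq:recursion}, because the coefficient of
$x_{n+1}$ is
\begin{equation*}
n(n+1) + (n+1)(nk+2) + nk = (n+2)(nk+n+1). \qedhere
\end{equation*}
\end{proof}

\begin{rmk}
The reason for choosing $e(-n)f$ is that \eqref{eq:w1} involves $f(0)$ but not
$e(0)$. Each annihilation operator in \eqref{eq:w1} therefore sends the last
factor $f$ to a multiple of $\1$. In \cite{DLWY} the same operator $w_1$ is
applied to $f(-n)e$. There $f(0)$ turns the last factor into $-h$, and the
resulting cubic monomial has to be reordered completely. The leading
coefficient is the same up to sign in both calculations, and its factorization
is recorded in \cite[Section 3.1]{AW}.
\end{rmk}

\section{The commutant $N_0$ and the algebra $W(2,3,4,5)$}\label{Sect:N0}

For a subspace $S$ of $V$ or of a quotient of $V$ by an ideal, set
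\begin{equation*}
\Omega(S) = \{ v \in S \,|\, h(n)v = 0 \text{ for all } n \ge 0 \}.
\end{equation*}
Let $P = \C[h(-1), h(-2), \ldots]$. If $B$ is a subspace with $\Omega(B) = B$,
then $PB$ is stable under every $h(n)$ and
\begin{equation}\label{eq:vacuum}
\Omega(PB) = B.
\end{equation}
This standard fact holds because the operator $\sum_{i>0} h(-i)h(i)$ vanishes
on $\Omega(PB)$, while it multiplies $h(-i_1) \cdots h(-i_p)b$ by
$2k(i_1 + \cdots + i_p)$ for $b \in B$.

The commutant of the Heisenberg algebra in $V$ is
$N_0 = \Omega(V) = \Omega(V(0))$. The modes of its elements commute with every
$h(n)$. In the normalization of \cite[Section 2]{DLY}, its Virasoro vector and
its primary vector of weight $3$ are
\begin{align}
\omega &= \frac{1}{2k(k+2)} \big( 2kx_1 - kh(-2)\1 - h(-1)^2\1 \big),
\label{eq:omega}\\
W^3 &= 3k^2 \big( x_2 - e(-1)f(-2)\1 \big) - 6kh(-1)x_1 \label{eq:W3}\\
&\quad + k^2h(-3)\1 + 3kh(-2)h(-1)\1 + 2h(-1)^3\1. \notag
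\end{align}
The algebra $W(2,3,4,5)$ of \cite{BEHHH} is the subalgebra $\tW$ of $N_0$
generated by $\omega$, $W^3$ and two further primary vectors $W^4$ and $W^5$
\cite[Section 2]{DLY}. We shall not need formulas for the last two.

\begin{thm}\label{thm:N0}
The vectors $\omega$ and $W^3$ generate $N_0$. Consequently
$N_0 = \tW = W(2,3,4,5)$.
\end{thm}

\begin{proof}
Let $A \subset N_0$ be the subalgebra generated by $\omega$ and $W^3$. The
space $PA$ is stable under the modes of $h$, $\omega$ and $W^3$, so it is the
subalgebra generated by these three vectors. It contains $x_1$ by
\eqref{eq:omega}, and then $x_2 - e(-1)f(-2)\1$ by \eqref{eq:W3}. It also
contains $Dx_1 = x_2 + e(-1)f(-2)\1$, and hence
$w = e(-1)f(-2)\1 - h(-3)\1$. By Theorem \ref{thm:V0},
\begin{equation}\label{eq:PA}
V(0) = PA.
\end{equation}
Now \eqref{eq:vacuum} gives $N_0 = \Omega(PA) = A$. The last assertion follows
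from $A \subset \tW \subset N_0$.
\end{proof}

\begin{rmk}
For $k \ge 3$ the generator $\omega$ can be omitted, as observed in
\cite{DLWY}, because $W^3_3W^3 = 36k^3(k-2)(k+2)(3k+4)\omega$
\cite[Section 2]{DLY}.
\end{rmk}

\section{The simple quotient $K_0$ and the ideal $\tI$}\label{Sect:K0}

We use the following classical description of $L(k,0)$ (see
\cite[Corollary 10.4]{K} and \cite[Section 6.6]{LL}). The vector
$e(-1)^{k+1}\1$ is killed by $e(0)$ and by all $a(n)$ with $a \in sl_2$ and
$n > 0$. It generates a proper ideal $\J$ of $V$ which contains every proper
ideal, and $L(k,0) = V/\J$. Let $\pi \colon V \to L(k,0)$ be the quotient map,
and put
\begin{equation*}
K_0 = \Omega(L(k,0)), \qquad \W = \pi(\tW), \qquad \tI = \J \cap N_0.
\end{equation*}

\begin{thm}\label{thm:K0}
The images of $\omega$ and $W^3$ generate $K_0$. Moreover
$K_0 = \W \cong N_0/\tI$.
\end{thm}

\begin{proof}
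Since $h(0)$ is semisimple on $V$, its kernel in $L(k,0)$ is $\pi(V(0))$, which
equals $P\pi(A)$ by \eqref{eq:PA}. Thus $K_0 = \pi(A)$ by \eqref{eq:vacuum},
and $A = \tW = N_0$ by Theorem \ref{thm:N0}.
\end{proof}

It remains to describe $\tI$. Let $\theta$ be the automorphism of $V$ which
interchanges $e$ and $f$ and sends $h$ to $-h$, and set
$s = f(0)^{k+1}e(-1)^{k+1}\1$. The proof of part (1) below follows
\cite{DLWY} and also gives the maximality of $\tI$, which is due to
\cite{DLY}. Part (2) uses the familiar action of the Weyl group on the
polynomial model of an $sl_2$-module.

\begin{thm}\label{thm:ideal}
$(1)$ The ideal $\tI$ is the unique maximal ideal of $N_0$, and it is generated
by $s$. In particular, $K_0$ is simple.

$(2)$ We have $\theta s = (-1)^{k+1}s$.
\end{thm}

\begin{proof}
(1) Recall that the ideals of a vertex operator algebra are the submodules of
its adjoint module. For $y \in N_0$, let $\J_y$ and $\I_y$ be the ideals
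generated by $y$ in $V$ and in $N_0$, respectively. By \eqref{eq:assoc}, $\J_y$
is spanned by the vectors $u_ny$ with $u \in V$ and $n \in \Z$. As $h(0)y = 0$,
those with $u \in V(0)$ span $\J_y \cap V(0)$. The space $P\I_y$ contains $y$
and is stable under the modes of $h$ and of $N_0$, hence under those of the
subalgebra $V(0)$ which they generate. Therefore
$\J_y \cap V(0) \subset P\I_y$, and \eqref{eq:vacuum} yields
\begin{equation}\label{eq:ideals}
\J_y \cap N_0 = \I_y.
\end{equation}
If $y \notin \tI$, then $\J_y = V$ and so $\I_y = N_0$. Thus the proper ideal
$\tI$ contains every proper ideal of $N_0$.

The common kernel of the operators $a(n)$ with $a \in sl_2$ and $n > 0$ is
stable under $f(0)$, and so it contains $s$. Since also $h(0)s = 0$, we have
$s \in N_0$. For the action of $sl_2$ by the operators $a(0)$, the vector
$e(-1)^{k+1}\1$ is a highest weight vector of weight $2k+2$. Hence it is a
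nonzero multiple of $e(0)^{k+1}s$, and $\J_s = \J$. Now \eqref{eq:ideals} gives
$\I_s = \tI$.

(2) Since $\exp(t \ad f)e = e - th - t^2f$, we have
\begin{equation*}
p(t) := \exp\big(tf(0)\big)e(-1)^{k+1}\1
= \big( e(-1) - th(-1) - t^2f(-1) \big)^{k+1}\1.
\end{equation*}
The last expression shows that $\theta p(t) = (-t^2)^{k+1}p(t^{-1})$. The
coefficient of $t^{k+1}$ in $p(t)$ is $s/(k+1)!$, so comparing the coefficients
of $t^{k+1}$ gives $\theta s = (-1)^{k+1}s$.
\end{proof}

\end{document}
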